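\documentclass[10pt, reqno]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\T}{\mathcal T}
\newcommand{\GW}{\mathcal{GW}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\bT}{\mathbb T}
\newcommand*\diff{\mathop{}\!\mathrm{d}}

\begin{document}

\title[Metric dimension of random trees: a short proof]{A short proof of the law of
large numbers for the metric dimension of Galton--Watson and preferential
attachment trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

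\begin{abstract}
Komj\'athy and \'Odor proved a law of large numbers, with explicit limits, for the
metric dimension of linear preferential attachment trees and of conditioned critical
Galton--Watson trees. We give a short, self-contained proof of both results. It stays
in discrete time, and the Azuma--Hoeffding inequality takes the place of the general
limit theorems for fringe trees and Crump--Mode--Jagers processes. One substitution in
a generating function gives the constants of all the preferential attachment models at
once. For Galton--Watson trees no variance assumption is needed.
\end{abstract}

\maketitle

\section{Introduction}

Slater \cite{Sl} and Harary and Melter \cite{HM} introduced the metric dimension in the
1970s. Suppose that one vertex of a connected graph $G$ is hidden, and that sensors
placed beforehand at some of the vertices each tell us how far away it is. The
\emph{metric dimension} $\beta(G)$ is the least number of sensors whose readings always
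reveal the hidden vertex.

\emph{Algorithmic aspects.} Finding $\beta(G)$ is NP-hard in general \cite{KRR}. Trees
are an easy case. Unless the tree is a path, an optimal placement puts a sensor on all
but one of the pendant paths at each branching vertex \cite{Sl,KRR}.

\emph{Asymptotic results.} Bollob\'as, Mitsche and Pra{\l}at \cite{BMP} studied $\beta$
for Erd\H{o}s--R\'enyi graphs, and Mitsche and Ru\'e \cite{MR} proved a central limit
theorem for uniform random trees. Komj\'athy and \'Odor \cite{KO} obtained laws of large
numbers for two large families of random trees. Their Galton--Watson result was later
extended to a relaxed version of the metric dimension \cite{MJD}.

\emph{Our contribution.} We give a simpler proof of the two main theorems of \cite{KO}.

The first concerns \emph{linear preferential attachment trees}. Fix $\rho>0$ and
$\chi\in\{-1,0,1\}$, where $\rho\ge2$ is an integer if $\chi=-1$. The tree $\T_1$
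consists of the root $1$. To get $\T_{n+1}$ from $\T_n$, make $n+1$ a child of a vertex
$v$ chosen with probability proportional to $\rho+\chi d(v)$, where $d(v)$ is the
current number of children of $v$. (The pair $(\rho,\chi)=(1,-1)$ is left out because it
produces a path, for which $\beta/n\to0$.) Put
\[
\alpha=\rho+\chi>0,\qquad h(u)=e^{\rho(1-u)/\alpha},\qquad
\Phi(y)=\begin{cases}(1-\chi y)^{-\rho/\chi}&\text{if }\chi\ne0,\ \chi y<1,\\
e^{\rho y}&\text{if }\chi=0.\end{cases}
\]

\begin{theorem}[Preferential attachment trees]\label{thm:PA}
Almost surely, $\beta(\T_n)/n$ converges to the strictly positive constant
\begin{equation}\label{eq:c}
c_{(\rho,\chi)}=-1+\int_0^1\left[u^{\rho/\alpha}h(u)
+\Phi\!\left(\frac{1-h(u)}{\rho\,u^{\chi/\alpha}}\right)\right]\diff u .
\end{equation}
\end{theorem}

For the second theorem, let $\cF$ be a Galton--Watson tree whose offspring law
$(p_j)_{j\ge0}$ has mean $1$ and $p_0>0$, and let $G(x)=\sum_jp_jx^j$. Write $\GW_n$
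for $\cF$ conditioned to have $n$ vertices. Here $n$ always runs through the sizes that
have positive probability.

\begin{theorem}[Galton--Watson trees]\label{thm:GW}
With $q=p_0/(1-p_1)$,
\[
\frac{\beta(\GW_n)}{n}\longrightarrow q+G(1-q)-1
\]
in probability, and in fact almost surely under every coupling of the trees $\GW_n$.
\end{theorem}

Since $q=p_0+p_0p_1/(1-p_1)$, this is the limit in \cite[Theorem 1.2]{KO}, where the
variance is assumed finite. Poisson offspring gives the shape of a uniform labelled
tree, and hence the following law of large numbers from \cite{MR}.

\begin{corollary}
For a uniform tree $\mathcal U_n$ on $n$ labelled vertices, $\beta(\mathcal U_n)/n$
tends in probability to $\frac1{e-1}+e^{-1/(e-1)}-1\approx0.14077$.
\end{corollary}

\emph{Methodology.} From \cite{KO} we keep the idea of computing $\beta$ by counting
fringe subtrees. In that paper the counts are controlled by Aldous's theorem \cite{Al}
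and, after an embedding in continuous time, by the Jagers--Nerman theory of general
branching processes \cite{Ne,HJ}. The preferential attachment constant is then found by
conditioning on a killing time and on the root degree, determining the law of the birth
times, and analysing a race of exponential clocks. We replace all of this by three
steps.
\begin{enumerate}
\item Up to an error of $1$, the metric dimension is the number of fringe subtrees that
are lines, plus the number that have no line as a branch, minus $n$.
\item The frequency of one fixed fringe subtree converges by the Azuma--Hoeffding
inequality.
\item Forbidding lines as branches amounts to subtracting the lines from the argument
of a generating function. This gives $G(1-q)$ in one model and the term with $\Phi$ in
the other.
\end{enumerate}

\emph{Other contexts.} Step (1) is a rooted variant of Slater's formula, proved by the
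classical sensor placement and arranged so that step (3) applies. The limiting
frequencies in step (2) are known \cite{Al,HJ}, for Galton--Watson trees even without a
variance assumption \cite{BK,Ja}; we prove them directly. Reading fringe subtrees off
the depth-first degree sequence is standard \cite{Ja}. So is dividing a concentration
bound by the probability of the conditioning event, as is done for leaves in \cite{LW}.
Our martingale argument for growing trees is modelled on those for degree counts in
\cite{BRST,Mo}. The equation $Y'=\Phi(Y)$ below is due to Bergeron, Flajolet and Salvy
\cite{BFS}. The product \eqref{eq:pi} and the integral \eqref{eq:int} occur in the work
of Ralaivaosaona and Wagner \cite{RW} on additive functionals. None of these results is
assumed in the proofs.

\emph{Organisation of the paper.} Section \ref{s:def} defines $\beta$ and specialises
\eqref{eq:c} to the standard models. Section \ref{s:method} contains the deterministic
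step (1). Steps (2) and (3) are carried out for each family in Section \ref{s:proofs}.

\section{Definitions and values of $c_{(\rho,\chi)}$}\label{s:def}

\begin{definition}[Metric dimension]
Let $\operatorname{dist}$ be the distance in a finite connected graph. A vertex $r$
\emph{separates} $x$ and $y$ if $\operatorname{dist}(r,x)\ne\operatorname{dist}(r,y)$.
A set of vertices is \emph{resolving} if any two distinct vertices are separated by one
of its members, and $\beta$ is the least size of such a set.
\end{definition}

The three formulas below are those of \cite[Theorems 2.2--2.4]{KO}. We derive them from
\eqref{eq:c} in Section \ref{s:special}. Throughout,
$\gamma(s,t)=\int_0^tx^{s-1}e^{-x}\diff x$.

\subsection*{Binary search trees and $m$-ary increasing trees}
Here $(\rho,\chi)=(m,-1)$. With $s_{ij}=1+\frac{i+j}{m-1}$ and $t_i=\frac{im}{m-1}$,
\begin{equation}\label{eq:mary}
c_{(m,-1)}=\sum_{j=1}^m\binom mj\frac{m-1}{(m-1+j)m^j}
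+\sum_{\substack{i\ge1,\ j\ge0\\ i+j\le m}}
C_{ij}\,e^{t_i}\,t_i^{-s_{ij}}\,\gamma(s_{ij},t_i),
\end{equation}
where
\[
C_{ij}=\frac{(-1)^i}{m^{i+j}}\,\frac{m!}{i!\,j!\,(m-i-j)!}
+\mathbf 1\{(i,j)=(1,m-1)\}.
\]
The binary search tree has $m=2$, and $c_{(2,-1)}=(3e^4-48e^2+233)/384\approx0.10969$.

\subsection*{Random recursive trees}
Here $\chi=0$, the value of $\rho$ plays no role, and
\begin{equation}\label{eq:rrt}
c_{(\rho,0)}=e\,\gamma(2,1)+e\int_1^e\frac{e^{-x}}{x}\diff x-1\approx0.26371.
\end{equation}

\subsection*{Rich-get-richer trees}
Here $\chi=1$. With $g(x)=\exp\big(\frac{\rho}{\rho+1}(1-e^{-(\rho+1)x})\big)$,
\begin{equation}\label{eq:rgr}
c_{(\rho,1)}=-1+\int_0^\infty(\rho+1)e^{-(\rho+1)x}
\left[e^{-\rho x}g(x)+\Big(1+\frac{e^x(g(x)-1)}{\rho}\Big)^{-\rho}\right]\diff x .
\end{equation}
Numerical integration gives $c_{(1,1)}\approx0.50120$ \cite{KO}.

\section{Method}\label{s:method}

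\subsection{Fringe trees}
Let $T$ be a finite rooted tree with $|T|$ vertices. The \emph{fringe subtree} $T_v$
consists of $v$ and all its descendants. Any two fringe subtrees are nested or disjoint.
The \emph{branches} of $T$ are the fringe subtrees at the children of the root. We write
$N_S(T)$ for the number of $v$ such that $T_v$ is a copy of $S$, and
$N_\cA(T)=\sum_{S\in\cA}N_S(T)$ for a class $\cA$. When trees are ordered, or have
ordered labels, a copy must respect that order.

Our tool for estimating $N_S$ is the Azuma--Hoeffding inequality \cite{Az,Ho}: if $M$ is
a martingale with increments at most $K$ in absolute value, then
\begin{equation}\label{eq:AH}
\P(|M_n-M_0|\ge\varepsilon n)\le2e^{-\varepsilon^2n/(2K^2)}\qquad(\varepsilon>0).
\end{equation}
By the Borel--Cantelli lemma, such a martingale is almost surely $o(n)$.

\subsection{The metric dimension in terms of two subtree properties}

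\begin{definition}
A \emph{line} is a rooted tree in which no vertex has two or more children. Let $\cL$ be
the class of lines, and $\cQ$ the class of rooted trees with no branch in $\cL$. The
one-vertex tree belongs to both. A \emph{leg} of $v$ is a branch of $T_v$ that is a
line, and $\ell(v)$ is the number of legs of $v$.
\end{definition}

\begin{lemma}\label{lem:det}
Let $\sigma(T)=\sum_v\max(\ell(v)-1,0)$. Then $\sigma(T)\le\beta(T)\le\sigma(T)+1$, and
\[
\big|\beta(T)-\big(N_\cL(T)+N_\cQ(T)-|T|\big)\big|\le1 .
\]
\end{lemma}

\begin{proof}
Siblings $x,y$ can be separated only from within $T_x\cup T_y$. So a resolving set
misses at most one leg of each vertex. The legs of vertices with $\ell\ge2$ are pairwise
disjoint, because no such vertex lies in a line. Hence $\beta\ge\sigma$.

Now let $R$ consist of the root and, for each $v$, the top vertices of all but one of
the legs of $v$. Then $|R|\le\sigma+1$. If $T_x$ is not a line, then a deepest vertex of
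$T_x$ with at least two children has at least two legs, so $T_x$ meets $R$. Consequently
$R$ meets $T_x\cup T_y$ for all siblings $x\ne y$.

The root separates vertices of different depths. Two distinct vertices $x',y'$ of equal
depth lie in $T_x$ and $T_y$, respectively, for some siblings $x\ne y$. By symmetry we
may assume there is an $r\in R\cap T_x$. Then
\[
\operatorname{dist}(r,x')\le\operatorname{dist}(r,x)+\operatorname{dist}(x,x')
<\operatorname{dist}(r,x)+2+\operatorname{dist}(y,y')=\operatorname{dist}(r,y').
\]
So $R$ is resolving and $\beta\le\sigma+1$.

Finally, $\max(\ell-1,0)=\ell+\mathbf 1\{\ell=0\}-1$. Summing over all vertices gives
\[
\sigma(T)=\big(N_\cL(T)-\mathbf 1\{T\in\cL\}\big)+N_\cQ(T)-|T|. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:transfer}
Let $T_n$ be trees with $|T_n|=n$ whose fringe subtrees belong to a countable set $\bT$,
and let $\pi$ be a probability measure on $\bT$. If $N_S(T_n)/n\to\pi(S)$ for each
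$S\in\bT$, then
\[
\beta(T_n)/n\to\pi(\cL)+\pi(\cQ)-1 .
\]
\end{lemma}

\begin{proof}
Fatou's lemma gives $\liminf N_\cA(T_n)/n\ge\pi(\cA)$ for every $\cA\subseteq\bT$. The
same bound for $\bT\setminus\cA$ shows that $N_\cA(T_n)/n\to\pi(\cA)$. Now apply Lemma
\ref{lem:det}.
\end{proof}

\section{Proofs}\label{s:proofs}

\subsection{Conditioned Galton--Watson trees}
Let $\bT$ be the set of finite ordered rooted trees, and put
$\pi(S)=\P(\cF=S)=\prod_{v\in S}p_{d(v)}$. A critical process with $p_0>0$ dies out
almost surely, so $\pi$ is a probability measure. Let $a_n=\P(|\cF|=n)$. We first check
that conditioning on the size has subexponential cost.

\begin{lemma}\label{lem:size}
For each $\delta>0$ there is a $C>0$ such that $a_n\ge Ce^{-\delta n}$ whenever $a_n>0$.
\end{lemma}

\begin{proof}
Put $r_m=a_{m+1}/p_0$. Take trees $S,S'$ with $m$ and $m'$ edges, and replace the last
leaf of $S$ in depth-first order by $S'$. For fixed $m,m'$ this map is injective, and
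the new tree has probability $\pi(S)\pi(S')/p_0$. Thus $r_{m+m'}\ge r_mr_{m'}$.

Every generation of $\cF$ has mean size $1$, so $\sum_nna_n=\E|\cF|=\infty$. Hence
$r_m\ge e^{-\delta m}$ for some $m\ge1$. If $r_n>0$, write $n=s+jm$, where $s\ge0$ is
the least integer congruent to $n$ modulo $m$ with $r_s>0$. Then
$r_n\ge r_sr_m^j\ge r_se^{-\delta n}$, and $s$ takes at most $m$ values.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:GW}]
The \emph{code} of an ordered tree is the list $(d_1,d_2,\dots)$ of its numbers of
children in depth-first order. It determines the tree. It ends when the partial sums of
the $d_i-1$ first reach $-1$, so no code is a proper prefix of another. The code of
$T_v$ is a block of the code of $T$ starting at $v$. Therefore $N_S(T)$ is the number of
occurrences of the code of $S$ as a block in the code of $T$.

Fix $S$ with $|S|=k\le n$. Let $\xi_1,\dots,\xi_n$ be independent with law $(p_j)$, and
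let $X$ count the occurrences of the code of $S$ in this sequence. Then
$\E X=(n-k+1)\pi(S)$. Each $\xi_i$ lies in at most $k$ blocks of length $k$, so the
martingale $\E[X\mid\xi_1,\dots,\xi_i]$ has increments at most $k$ in absolute value.
The whole sequence is a code with probability $a_n$, and given this event it is
distributed as the code of $\GW_n$. By \eqref{eq:AH},
\[
\P\big(|N_S(\GW_n)-(n-k+1)\pi(S)|\ge\varepsilon n\big)
\le2e^{-\varepsilon^2n/(2k^2)}/a_n .
\]
This is summable by Lemma \ref{lem:size}, so $N_S(\GW_n)/n\to\pi(S)$ almost surely, and
Lemma \ref{lem:transfer} applies. We have $\pi(\cL)=\sum_{j\ge0}p_1^jp_0=q$. Given the
root degree, the branches of $\cF$ are independent copies of $\cF$, so
$\pi(\cQ)=G(1-q)$.
\end{proof}

\subsection{Linear preferential attachment trees}
In any rooted tree with $k$ vertices, the attachment weights $\rho+\chi d(v)$ add up to
\[
w_k=\rho+(k-1)\alpha .
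\]
An \emph{increasing tree} is a rooted tree $S$ on $\{1,\dots,k\}$ in which every child
is larger than its parent. Let
\[
\phi_d=\prod_{i=0}^{d-1}(\rho+\chi i),\qquad W(S)=\prod_{v\in S}\phi_{d(v)} .
\]
Multiplying the probabilities of the successive attachments gives
\begin{equation}\label{eq:law}
\P(\T_k=S)=\frac{W(S)}{w_1\cdots w_{k-1}} .
\end{equation}
From now on $\bT$ is the set of increasing trees with $W>0$, and for $S\in\bT$ with
$|S|=k$ we define
\begin{equation}\label{eq:pi}
\pi(S)=\frac{\alpha\,W(S)}{w_2\cdots w_{k+1}} .
\end{equation}

\begin{lemma}\label{lem:freq}
For each $S\in\bT$, almost surely $N_S(\T_n)/n\to\pi(S)$.
\end{lemma}

\begin{proof}
We use induction on $k=|S|$. Write $X_n=N_S(\T_n)$ and $\theta=\pi(S)/\alpha$. The
copies of $S$ in $\T_n$ are disjoint, and one is destroyed exactly when the new vertex
attaches inside it. This has probability $w_kX_n/w_n$.

Let $b_n$ be the probability, given $\T_n$, that a copy is created. If $k=1$, then
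$b_n=1$. If $k\ge2$, let $S^-$ be $S$ with its vertex $k$ removed. A copy of $S$ is
created exactly when the new vertex attaches to one specific vertex in a copy of $S^-$,
namely the one corresponding to the parent of $k$. That vertex has attachment weight
$W(S)/W(S^-)$, so
\[
b_n=\frac{W(S)}{W(S^-)}\cdot\frac{N_{S^-}(\T_n)}{w_n}.
\]
In both cases $b_n\to w_{k+1}\theta$ almost surely, by \eqref{eq:pi}, the induction
hypothesis and $w_n\sim\alpha n$.

Since $|X_{n+1}-X_n|\le1$, the martingale
$M_n=\sum_{j=1}^{n-1}(X_{j+1}-X_j-b_j+w_kX_j/w_j)$ has bounded increments. So
$M_n=o(n)$ almost surely. Put $D_n=X_n-M_n-\theta w_n$. Using $w_{k+1}=w_k+\alpha$, we
get
\[
D_{n+1}=\Big(1-\frac{w_k}{w_n}\Big)D_n+(b_n-w_{k+1}\theta)-\frac{w_k}{w_n}M_n .
\]
For $n\ge k$ this gives $|D_{n+1}|\le|D_n|+o(1)$. Hence $D_n=o(n)$, and
$X_n/n\to\theta\alpha=\pi(S)$.
\end{proof}

To sum $\pi$ over a class $\cA\subseteq\bT$ we use the generating function
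$F_\cA(z)=\sum_{S\in\cA}W(S)z^{|S|}/|S|!$. Write $Y=F_\bT$. By \eqref{eq:law} and the
binomial series,
\begin{equation}\label{eq:Y}
Y'(z)=\sum_{k\ge1}w_1\cdots w_{k-1}\frac{z^{k-1}}{(k-1)!}=(1-\alpha z)^{-\rho/\alpha}
\qquad(0\le z<1/\alpha).
\end{equation}

\begin{lemma}\label{lem:gf}
For every $\cA\subseteq\bT$,
\begin{equation}\label{eq:int}
\pi(\cA)=\alpha\int_0^{1/\alpha}\frac{F_\cA'(z)}{Y'(z)}\diff z .
\end{equation}
In particular $\pi(\bT)=1$. If $\cA$ consists of the trees whose branches all lie in a
class $\cB\subseteq\bT$, then $F_\cA'=\Phi(F_\cB)$ on $[0,1/\alpha)$.
\end{lemma}

\begin{proof}
The Beta integral gives
\[
\int_0^{1/\alpha}\frac{z^{k-1}}{(k-1)!}(1-\alpha z)^{\rho/\alpha}\diff z
=\frac1{(\rho+\alpha)\cdots(\rho+k\alpha)}=\frac1{w_2\cdots w_{k+1}} .
\]
Take $k=|S|$, multiply by $\alpha W(S)$, and sum over $S\in\cA$ to obtain
\eqref{eq:int}.

A tree with $k$ vertices and root degree $d$ is the root $1$, of weight $\phi_d$,
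together with an unordered set of $d$ branches whose labels partition $\{2,\dots,k\}$.
The product rule for exponential generating functions therefore gives
$F_\cA'=\sum_d\phi_dF_\cB^d/d!$. This sum is at most $Y'$, so it is finite. For $y\ge0$,
the series $\sum_d\phi_dy^d/d!$ converges exactly when $\chi y<1$, and its sum is then
$\Phi(y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:PA}]
By Lemmas \ref{lem:transfer}, \ref{lem:freq} and \ref{lem:gf}, almost surely
$\beta(\T_n)/n\to\pi(\cL)+\pi(\cQ)-1$. We evaluate both terms from \eqref{eq:int} in the
variable $u=1-\alpha z$, in which $Y'=u^{-\rho/\alpha}$ and $e^{\rho z}=h(u)$.

There is one increasing line with $k$ vertices, and its weight is $\rho^{k-1}$. So
$L:=F_\cL=(e^{\rho z}-1)/\rho$ and
\[
\frac{F_\cL'}{Y'}=u^{\rho/\alpha}h(u).
\]
Lemma \ref{lem:gf} with $\cB=\bT$ and with $\cB=\bT\setminus\cL$ gives $Y'=\Phi(Y)$ and
$F_\cQ'=\Phi(Y-L)$. The first of these says that $1-\chi Y=u^{\chi/\alpha}$ (which is
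trivial if $\chi=0$). By the definition of $\Phi$,
\[
\frac{F_\cQ'}{Y'}=\frac{\Phi(Y-L)}{\Phi(Y)}=\Phi\Big(\frac{-L}{1-\chi Y}\Big)
=\Phi\Big(\frac{1-h(u)}{\rho\,u^{\chi/\alpha}}\Big).
\]
Integrating these two ratios over $0<u<1$ yields \eqref{eq:c}.

For positivity, let $S$ be a root with two leaves as children, so that
$W(S)=\rho\alpha>0$. Lemma \ref{lem:det} gives $\beta\ge\sigma\ge N_S$, and hence
$c_{(\rho,\chi)}\ge\pi(S)>0$.
\end{proof}

\subsection{The three standard models}\label{s:special}
For $\chi=1$, substituting $u=e^{-(\rho+1)x}$ turns \eqref{eq:c} into \eqref{eq:rgr}.

For $\chi=0$ the integrand in \eqref{eq:c} is $ue^{1-u}+\exp(1-e^{1-u})$. The first term
integrates to $e\,\gamma(2,1)$, and substituting $x=e^{1-u}$ in the second gives
\eqref{eq:rrt}.

For $(\rho,\chi)=(m,-1)$, put $y=u^{1/(m-1)}$. By the trinomial theorem the integrand is
\[
y^mh+\Big(1+\frac ym-\frac{yh}m\Big)^m=\sum_{\substack{i,j\ge0\\ i+j\le m}}
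C_{ij}\,u^{s_{ij}-1}e^{t_i(1-u)} .
\]
The term $i=j=0$ cancels the $-1$ in \eqref{eq:c}, and the other terms with $i=0$ give
the first sum in \eqref{eq:mary}. The second sum follows from
$\int_0^1u^{s-1}e^{t(1-u)}\diff u=e^tt^{-s}\gamma(s,t)$. When $m=2$ we have
$C_{10}=-1$, $C_{11}=\frac12$ and $C_{20}=\frac14$, so
\[
c_{(2,-1)}=\frac7{12}-\frac{e^2-3}4+\frac{e^2-5}8+\frac{e^4-13}{128}
=\frac{3e^4-48e^2+233}{384}.
\]

\begin{thebibliography}{99}

\bibitem{Al} D.~Aldous. Asymptotic fringe distributions for general families of random
trees. \emph{Ann. Appl. Probab.}, 1:228--266, 1991.

\bibitem{Az} K.~Azuma. Weighted sums of certain dependent random variables.
\emph{T\^ohoku Math. J.}, 19:357--367, 1967.

\bibitem{BK} J.~Bennies and G.~Kersting. A random walk approach to Galton--Watson trees.
\emph{J. Theoret. Probab.}, 13:777--803, 2000.

\bibitem{BFS} F.~Bergeron, P.~Flajolet and B.~Salvy. Varieties of increasing trees. In
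\emph{CAAP '92}, Lecture Notes in Comput. Sci. 581, pages 24--48. Springer, 1992.

\bibitem{BMP} B.~Bollob\'as, D.~Mitsche and P.~Pra{\l}at. Metric dimension for random
graphs. \emph{Electron. J. Combin.}, 20(4):P1, 2013.

\bibitem{BRST} B.~Bollob\'as, O.~Riordan, J.~Spencer and G.~Tusn\'ady. The degree
sequence of a scale-free random graph process. \emph{Random Structures Algorithms},
18:279--290, 2001.

\bibitem{HM} F.~Harary and R.~A. Melter. On the metric dimension of a graph. \emph{Ars
Combin.}, 2:191--195, 1976.

\bibitem{Ho} W.~Hoeffding. Probability inequalities for sums of bounded random
variables. \emph{J. Amer. Statist. Assoc.}, 58:13--30, 1963.

\bibitem{HJ} C.~Holmgren and S.~Janson. Fringe trees, Crump--Mode--Jagers branching
processes and $m$-ary search trees. \emph{Probab. Surv.}, 14:53--154, 2017.

\bibitem{Ja} S.~Janson. Simply generated trees, conditioned Galton--Watson trees, random
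allocations and condensation. \emph{Probab. Surv.}, 9:103--252, 2012.

\bibitem{KRR} S.~Khuller, B.~Raghavachari and A.~Rosenfeld. Landmarks in graphs.
\emph{Discrete Appl. Math.}, 70:217--229, 1996.

\bibitem{KO} J.~Komj\'athy and G.~\'Odor. Metric dimension of critical Galton--Watson
trees and linear preferential attachment trees. \emph{European J. Combin.}, 95:103317,
2021. Theorem numbers refer to arXiv:2002.08503.

\bibitem{LW} J.~Lundblad and S.~Wagner. The external path length and terminal Wiener
index in random trees. arXiv:2611.16674, 2026.

\bibitem{MR} D.~Mitsche and J.~Ru\'e. On the limiting distribution of the metric
dimension for random forests. \emph{European J. Combin.}, 49:68--89, 2015.

\bibitem{Mo} T.~F. M\'ori. On random trees. \emph{Studia Sci. Math. Hungar.},
39:143--155, 2002.

\bibitem{MJD} P.~M\"urmann, R.~Jaccard, M.~Dreveton, A.~Alavi Razavi Ravari and
P.~Thiran. Reducing sensor requirements by relaxing the network metric dimension.
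arXiv:2505.11193, 2025.

\bibitem{Ne} O.~Nerman. On the convergence of supercritical general (C-M-J) branching
processes. \emph{Z. Wahrsch. Verw. Gebiete}, 57:365--395, 1981.

\bibitem{RW} D.~Ralaivaosaona and S.~Wagner. Additive functionals of $d$-ary increasing
trees. arXiv:1605.03918, 2016.

\bibitem{Sl} P.~J. Slater. Leaves of trees. \emph{Congr. Numer.}, 14:549--559, 1975.

\end{thebibliography}

\end{document}
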